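\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\def\bbe{\mathbb E}
\def\bbr{\mathbb R}
\def\one{{\mathbf 1}}
\def\calh{{\mathcal H}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On the Arras--Houdr\'e Bound for Infinitely Divisible Laws With Finite First Moment\thanks{Keywords: Infinite Divisibility, Lindeberg's Method, Stein's Method, Rates of Convergence, Smooth Wasserstein Distance.
\newline\indent MSC 2020: 60E07, 60E10, 60F05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arras and Houdr\'e bounded the smooth Wasserstein distance from a sum of independent random variables to a self-decomposable law by solving a non-local Stein equation. We prove their bound without solving any equation. The summands are replaced one at a time, and each replacement is controlled by differentiating the scalar function $s\mapsto(1+sq)e^{(1-s)p}$. This gives the same terms with the same numerical constants. Self-decomposability is never used, so the bound holds for all infinitely divisible laws with finite first moment and no Gaussian component. A short direct proof of the Stein characterization of these laws is also included.
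\end{abstract}

\section{Introduction}
By the work of L\'evy and Khintchine, sums of many small independent random variables have infinitely divisible limits. Arras and Houdr\'e \cite{AH} used Stein's method to make this convergence quantitative. They characterized the infinitely divisible laws with finite first moment by a non-local identity \cite[Theorem 3.1]{AH}. Then, extending Xu's work \cite{X} on symmetric stable laws, they obtained their main approximation result \cite[Theorem 6.1]{AH}, an explicit bound on the distance from a sum of independent random variables to a self-decomposable law.

Their proof follows the generator approach of Barbour \cite{Bar}. Self-decomposability provides an Ornstein--Uhlenbeck type semigroup. Its generator is identified, its convergence to equilibrium is quantified with the help of a theorem from \cite{AMPS}, and the Stein equation is solved. Regularity estimates for the solution are then combined with a leave-one-out expansion. The later works \cite{AH2,UB}, on multivariate and on stable targets, also solve a Stein equation by semigroup methods.

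We show that this construction can be dispensed with. An infinitely divisible law splits into $n$ independent pieces, so it suffices to compare one summand with one piece, and a one-line identity does that. The closest earlier argument we know of is that of Chen and Xu \cite{CX}, who applied Lindeberg's replacement method to stable limits; see Remark \ref{rem:credit}. Our proof quotes only the L\'evy--Khintchine formula, with its first moment criterion, and Fej\'er's theorem.

The paper is organized as follows. Section \ref{sec:pre} fixes the notation and reduces test functions to trigonometric polynomials. Section \ref{sec:char}, which is not needed afterwards, derives the characterization from this reduction. Section \ref{sec:one} treats a single summand. Section \ref{sec:app} adds up the errors and arrives at Theorem \ref{thm:main}, which contains \cite[Theorems 6.1 and 6.2]{AH}. The Appendix is not part of the proof. It clarifies what the one unspecified constant in those theorems must depend on.

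\section{Preliminaries}\label{sec:pre}
Let $b\in\bbr$ and let $\nu$ be a L\'evy measure, that is, $\nu(\{0\})=0$ and $\int\min(1,u^2)\nu(du)<+\infty$. We write $X\sim ID(b,0,\nu)$ when $\bbe e^{i\xi X}=e^{\psi(\xi)}$ for all $\xi\in\bbr$, where
\begin{equation}\label{eq:psi}
\psi(\xi)=ib\xi+\int_\bbr\big(e^{i\xi u}-1-i\xi u\one_{|u|\le1}\big)\nu(du).
\end{equation}
Such a law exists for every $b$ and $\nu$. It has a finite first moment if and only if $\int_{|u|>1}|u|\nu(du)<+\infty$, and then
\begin{equation}\label{eq:center}
\psi(\xi)=i\xi\,\bbe X+\int_\bbr\big(e^{i\xi u}-1-i\xi u\big)\nu(du);
\end{equation}
see \cite[Theorem 8.1, Corollary 25.8 and Example 25.12]{S}.

Let $\calh_2$ consist of the real $C^2$ functions $h$ on $\bbr$ with $\|h\|_\infty,\|h'\|_\infty,\|h''\|_\infty\le1$. The smooth Wasserstein distance of order two is
\[
d_{W_2}(U,V)=\sup_{h\in\calh_2}|\bbe h(U)-\bbe h(V)|.
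\]
As $\calh_2$ is translation invariant, adding the same independent random variable to $U$ and $V$ does not increase this distance. So, if $(U_k)$ and $(V_k)$ are two finite families, each consisting of independent random variables, replacing one term at a time gives
\begin{equation}\label{eq:sub}
d_{W_2}\Big(\sum_kU_k,\sum_kV_k\Big)\le\sum_kd_{W_2}(U_k,V_k).
\end{equation}

A trigonometric polynomial is a finite linear combination of the functions $e_\xi(x)=e^{i\xi x}$, $\xi\in\bbr$.

\begin{lem}\label{lem:trig}
Every bounded Lipschitz $f:\bbr\to\bbr$ is a pointwise limit of real trigonometric polynomials $f_j$ with $\|f_j\|_\infty\le\|f\|_\infty$ and $\|f_j\|_{Lip}\le\|f\|_{Lip}$. If $f\in\calh_2$, one can take $f_j\in\calh_2$.
\end{lem}

\begin{proof}
The periodic functions $g_j(x)=f(j\sin(x/j))$ converge pointwise to $f$ and satisfy the two bounds. If $f\in\calh_2$, then also $\|g_j''\|_\infty\le1+1/j$. By Fej\'er's theorem \cite[Chapter I]{K}, the Fej\'er means of $g_j$ are trigonometric polynomials converging uniformly to $g_j$. They are averages of translates of $g_j$, so they inherit all these bounds. Choose one within $1/j$ of $g_j$, and divide it by $1+1/j$.
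\end{proof}

\section{Characterization}\label{sec:char}
The following is \cite[Theorem 3.1]{AH}. Lemma \ref{lem:trig} lets us prove both implications at once.

\begin{thm}\label{thm:char}
Let $\bbe|X|<+\infty$, let $b\in\bbr$, and let $\nu$ be a L\'evy measure with $\int_{|u|>1}|u|\nu(du)<+\infty$. Then $X\sim ID(b,0,\nu)$ if and only if
\[
\Lambda(f):=\bbe\Big((X-b)f(X)-\int_\bbr\big(f(X+u)-f(X)\one_{|u|\le1}\big)u\,\nu(du)\Big)
\]
vanishes for every bounded Lipschitz function $f$.
\end{thm}

\begin{proof}
With $M=\max(\|f\|_\infty,\|f\|_{Lip})$, the first term is dominated by $M|X-b|$ and the inner integrand by $M\min(u^2,|u|)$. By Lemma \ref{lem:trig} and dominated convergence, $\Lambda$ vanishes on all bounded Lipschitz functions if and only if $\Lambda(e_\xi)=0$ for all $\xi$. The same domination allows us to differentiate $\varphi(\xi)=\bbe e^{i\xi X}$ and \eqref{eq:psi} under the integral sign, which gives
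\[
i\Lambda(e_\xi)=\varphi'(\xi)-\psi'(\xi)\varphi(\xi)=e^{\psi(\xi)}\big(\varphi e^{-\psi}\big)'(\xi).
\]
Since $\varphi(0)=e^{\psi(0)}=1$, this is identically zero if and only if $\varphi=e^\psi$.
\end{proof}

\begin{rem}
The computation with exponentials is the one used in \cite{AH} for sufficiency. Necessity is deduced there from the covariance representation of \cite{HPAS}, which Lemma \ref{lem:trig} replaces here. A derivation of the Stein identity from the L\'evy--Khintchine formula also appears in \cite{UB}.
\end{rem}

\section{An Upper Bound by Interpolation}\label{sec:one}
Fix $N>0$. For a probability measure or a L\'evy measure $\lambda$, the kernel used in \cite{X,AH} is
\[
K_\lambda(t,N)=\one_{(0,N]}(t)\int_{[t,N]}|u|\,\lambda(du)+\one_{[-N,0)}(t)\int_{[-N,t]}|u|\,\lambda(du).
\]
We also set
\[
\omega_\lambda(z)=\int_\bbr\min\big(u^2/2,\,|uz|\big)\lambda(du),\qquad z\in\bbr.
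\]

\begin{prop}\label{prop:one}
Let $Z$ have law $\mu$, and let $Y$ be infinitely divisible with L\'evy measure $\rho$ and no Gaussian component. Assume that both are integrable, with the same mean $m$. Then,
\begin{align*}
d_{W_2}(Z,Y)&\le\frac12\int_{-N}^N|K_\rho(t,N)-K_\mu(t,N)|\,dt+2\int_{|u|>N}|u|\,(\rho+\mu)(du)\\
&\qquad+\frac12|m|\,\bbe|Z|+\bbe\,\omega_\rho(Z).
\end{align*}
\end{prop}

\begin{proof}
For a trigonometric polynomial $h$, write
\begin{equation}\label{eq:r}
r(x,u)=h(x+u)-h(x)-uh'(x)=u\int_0^1\big(h'(x+su)-h'(x)\big)ds,
\end{equation}
and define
\begin{align*}
Ah(x)&=mh'(x)+\int_\bbr r(x,u)\rho(du),\\
Bh(x)&=mh'(x)+\int_\bbr r(x,u)\mu(du)=\bbe h(x+Z)-h(x).
\end{align*}
Then $Ae_\xi=pe_\xi$ and $Be_\xi=qe_\xi$, where $p=p(\xi)$ is the exponent \eqref{eq:center} of $Y$ and $q=\bbe e^{i\xi Z}-1$. Integrating the derivative of $s\mapsto(1+sq)e^{(1-s)p}$ gives
\begin{equation}\label{eq:scalar}
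1+q-e^p=\int_0^1(q-p-sqp)\,e^{(1-s)p}\,ds.
\end{equation}
Let $L_s$, $0\le s\le1$, have characteristic function $e^{sp(\xi)}$. Then \eqref{eq:scalar} says that
\[
\bbe h(Z)-\bbe h(Y)=\int_0^1\bbe\,(Bh-Ah-sBAh)(L_{1-s})\,ds
\]
for $h=e_\xi$. By linearity the same holds for every trigonometric polynomial, and so
\begin{equation}\label{eq:key}
|\bbe h(Z)-\bbe h(Y)|\le\|Bh-Ah\|_\infty+\frac12\|BAh\|_\infty.
\end{equation}
By Lemma \ref{lem:trig} and bounded convergence, it suffices to estimate these two norms for trigonometric polynomials $h\in\calh_2$.

For the first norm, fix $x$ and put $g(u)=\int_0^1h'(x+su)\,ds$. Then $|g'|\le1/2$, and \eqref{eq:r} reads $r(x,u)=u\int_0^ug'(t)\,dt$. For $\lambda=\mu$ and $\lambda=\rho$ we have $\int_{|u|\le N}u^2\lambda(du)<+\infty$, so Fubini's theorem gives
\[
\int_{|u|\le N}r(x,u)\lambda(du)=\int_{-N}^Ng'(t)K_\lambda(t,N)\,dt.
\]
Subtracting, and using $|r(x,u)|\le2|u|$ for $|u|>N$, we get
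\begin{equation}\label{eq:first}
\|Bh-Ah\|_\infty\le\frac12\int_{-N}^N|K_\rho(t,N)-K_\mu(t,N)|\,dt+2\int_{|u|>N}|u|\,(\rho+\mu)(du).
\end{equation}

For the second norm, \eqref{eq:r} shows that $r(\cdot,u)$ is bounded by $u^2/2$ and is $2|u|$-Lipschitz. Thus $|r(x+z,u)-r(x,u)|\le\min(u^2,2|uz|)$, and
\begin{equation}\label{eq:second}
|BAh(x)|=|\bbe Ah(x+Z)-Ah(x)|\le|m|\,\bbe|Z|+2\,\bbe\,\omega_\rho(Z).
\end{equation}
Inserting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:key} gives the result.
\end{proof}

\begin{rem}\label{rem:credit}
(i) The replacement inequality \eqref{eq:sub} goes back to Lindeberg \cite{L} and Trotter \cite{T}. Comparing $B$ with a L\'evy generator $A$ is the basis of Feller's treatment of triangular arrays \cite[Chapter IX]{F}. For $p=q$, \eqref{eq:scalar} is Taylor's formula for the exponential, familiar from the operator approach to Poisson approximation \cite{LC,DP}.

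(ii) Chen and Xu \cite{CX} combine replacement with the Kolmogorov forward equation, for identically distributed summands and an $\alpha$-stable limit. When $1<\alpha<2$, they use test functions with three bounded derivatives. Their remainder is an increment of $Ah$ along the stable process. In \eqref{eq:scalar}, the summand $Z$ is switched on with probability $s$ while the L\'evy process is run for time $1-s$. The remainder is therefore an increment of $Ah$ along $Z$ itself, with weight $\int_0^1s\,ds=1/2$. This is what produces exactly the terms and constants of \cite{AH}.

(iii) The kernels are truncated versions, due to Xu \cite{X}, of the $K$-functions of normal approximation \cite{CGS}. The elementary estimates \eqref{eq:first} and \eqref{eq:second} are modeled on \cite[Lemma 5.3 and Proposition 5.3]{AH}. There they are applied to the solution of the Stein equation. Here the explicit function $g$ takes the place of the derivative of that solution.
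\end{rem}

\section{Applications}\label{sec:app}
We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
Let $X\sim ID(b,0,\nu)$ with $\bbe|X|<+\infty$. Let $Z_1,\dots,Z_n$ be independent and integrable, with laws $\mu_1,\dots,\mu_n$, and let $S=c+\sum_{k=1}^nZ_k$, $c\in\bbr$. For $N>0$, set
\begin{align*}
\Delta&=|\bbe X-\bbe S|+\frac12\sum_{k=1}^n|\bbe Z_k|\,\bbe|Z_k|+2\int_{|u|>N}|u|\nu(du)+2\sum_{k=1}^n\bbe|Z_k|\one_{|Z_k|>N}\\
&\qquad+\frac12\sum_{k=1}^n\int_{-N}^N\Big|\frac{K_\nu(t,N)}n-K_{\mu_k}(t,N)\Big|\,dt.
\end{align*}
Then,
\begin{equation}\label{eq:main}
d_{W_2}(S,X)\le\Delta+\frac1n\sum_{k=1}^n\bbe\,\omega_\nu(Z_k).
\end{equation}
In particular, the following hold.

\noindent(i) If $\int_{|u|\le1}|u|\nu(du)<+\infty$, then
\[
d_{W_2}(S,X)\le\Delta+\frac1n\Big(\sum_{k=1}^n\bbe|Z_k|\Big)\int_\bbr|u|\nu(du).
\]
(ii) If $\gamma,\beta,C_1,C_2>0$ are such that, for all $R>0$,
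\begin{equation}\label{eq:hyp}
\int_{|u|>R}|u|\nu(du)\le\frac{C_1}{R^\gamma},\qquad\int_{|u|\le R}u^2\nu(du)\le C_2R^\beta,
\end{equation}
then
\[
d_{W_2}(S,X)\le\Delta+\frac{C_1+C_2/2}n\sum_{k=1}^n\bbe|Z_k|^{\frac\beta{\beta+\gamma}}.
\]
\end{thm}

\begin{proof}
Let $Y_1,\dots,Y_n$ be independent and infinitely divisible, with no Gaussian component, L\'evy measure $\nu/n$ and means $\bbe Y_k=\bbe Z_k$. By \eqref{eq:center}, $X$ has the law of $c'+\sum_kY_k$, where $c'=c+\bbe X-\bbe S$. The distance between the constants $c$ and $c'$ is at most $|c-c'|$, so \eqref{eq:sub} gives
\[
d_{W_2}(S,X)\le|\bbe X-\bbe S|+\sum_{k=1}^nd_{W_2}(Z_k,Y_k).
\]
Proposition \ref{prop:one} with $\rho=\nu/n$ now yields \eqref{eq:main}, because $K_\rho=K_\nu/n$ and $\omega_\rho=\omega_\nu/n$.

Part (i) follows from $\omega_\nu(z)\le|z|\int|u|\nu(du)$. For (ii), splitting the integral at $|u|=R$ gives $\omega_\nu(z)\le C_1|z|R^{-\gamma}+C_2R^\beta/2$. Take $R=|z|^{1/(\beta+\gamma)}$ if $z\ne0$, and note that $\omega_\nu(0)=0$.
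\end{proof}

\begin{rem}\label{rem:compare}
(i) Theorem 6.1 of \cite{AH} is obtained by taking $c=c_n$ and the summands $b_nZ_k$. Its version for triangular arrays, \cite[Theorem 6.2]{AH}, is obtained with the summands $Z_{n,k}$. In both cases $K_{\mu_k}(t,N)$ is, for $t\ne0$, the kernel denoted there by $K_k(t,N)$. Both theorems assume that $X$ is non-degenerate and self-decomposable, which is not required here.

(ii) The constant in part (ii) is left unspecified in \cite{AH}, and is said to depend only on $\gamma$ and $\beta$. This must be understood with $C_1$ and $C_2$ fixed. These two numbers enter the proof there through \cite[Proposition 5.3]{AH}, and the corresponding dependence is recorded in \cite[Corollary 6.1]{AH}. The Appendix shows that it cannot be removed.

(iii) As an example outside the self-decomposable class, let $X$ be Poisson with mean $\theta\le n$, and let the $Z_k$ be Bernoulli with mean $\theta/n$. Take $c=0$ and $N=1$. The kernels cancel, and \eqref{eq:main} gives $d_{W_2}(S,X)\le\theta^2/n$.

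(iv) The argument uses the independence of the summands. It does not provide a solution of the Stein equation, which keeps its own interest for dependent random variables.
\end{rem}

\appendix
\section{Appendix}
The next lemma serves only to justify Remark \ref{rem:compare}(ii).

\begin{lem}
For $\beta=\gamma=1$, no absolute constant can replace $C_1+C_2/2$ in Theorem \ref{thm:main}(ii), even when $X$ is self-decomposable and $\int_{|u|\le1}|u|\nu(du)=+\infty$.
\end{lem}

\begin{proof}
Put $\ell=\ln3$. For an integer $j\ge2$, let $n=3j^2$ and $N=1+j^2\ell$, and let $X$ be centered with L\'evy measure
\[
\nu(du)=\Big(\frac j{u^2}\one_{(0,1/j)}(u)+\frac1{j|u|}\one_{(-N,0)}(u)\Big)du.
\]
The density of $|u|\nu(du)$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,+\infty)$, so $X$ is self-decomposable \cite[Corollary 15.11]{S}. Clearly $\int_{|u|\le1}|u|\nu(du)=+\infty$. The measure $u^2\nu(du)$ is finite and has a bounded density, so \eqref{eq:hyp} holds with $\beta=\gamma=1$ and constants depending on $j$.

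Let $\nu'$ be the restriction of $\nu$ to the complement of $I=[-1,1/(3j)]$. Its mass is $2j^2+(\ln N)/j\le n$, and $\int u\,\nu'(du)=j\ell-(N-1)/j=0$. Take $c=0$, and let each $Z_k$ have law $\nu'/n$ away from the origin, with the remaining mass at $0$. As $j\to+\infty$,
\[
\Delta=\frac12\int_Iu^2\nu(du)=\frac16+\frac1{4j}\longrightarrow\frac16,\qquad
\bbe|Z_1|^{1/2}\le\Big(\frac{2\ell}{3j}\Big)^{1/2}\longrightarrow0.
\]
An absolute constant would therefore give $\limsup_jd_{W_2}(S,X)\le1/6$.

On the other hand,
\[
v:=\int_\bbr(e^{iu}-1-iu)\nu'(du)=ij\ell-\frac13+o(1),\qquad
\int_I(e^{iu}-1-iu)\nu(du)=-\frac16+o(1).
\]
Hence $\bbe e^{i(X-j\ell)}\to e^{-1/2}$. Also $\bbe e^{iS}=(1+v/n)^n=\exp(v-v^2/(2n)+o(1))$, so that $\bbe e^{i(S-j\ell)}\to e^{-1/3+\ell^2/6}$. The test function $\cos(x-j\ell)$ belongs to $\calh_2$, and it gives
\[
\liminf_jd_{W_2}(S,X)\ge e^{-1/2}\big(e^{(1+\ell^2)/6}-1\big)>\frac{e^{-1/2}}3>\frac16,
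\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} B. Arras and C. Houdr\'e. On Stein's method for infinitely divisible laws with finite first moment. arXiv:1712.10051. Book version: SpringerBriefs in Probability and Mathematical Statistics, Springer, 2019. Statement numbers refer to the arXiv text.

\bibitem{AH2} B. Arras and C. Houdr\'e. On Stein's method for multivariate self-decomposable laws with finite first moment. arXiv:1809.02050.

\bibitem{AMPS} B. Arras, G. Mijoule, G. Poly and Y. Swan. A new approach to the Stein--Tikhomirov method: with applications to the second Wiener chaos and Dickman convergence. Preprint, 2017.

\bibitem{Bar} A. D. Barbour. Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84, 297--322, 1990.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

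\bibitem{CX} P. Chen and L. Xu. Approximation to stable law by the Lindeberg principle. arXiv:1809.10864.

\bibitem{DP} P. Deheuvels and D. Pfeifer. A semigroup approach to Poisson approximation. \emph{Ann. Probab.} 14, 663--676, 1986.

\bibitem{F} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{HPAS} C. Houdr\'e, V. P\'erez-Abreu and D. Surgailis. Interpolation, correlation identities and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.} 4, 651--668, 1998.

\bibitem{K} Y. Katznelson. \emph{An Introduction to Harmonic Analysis}, 3rd ed. Cambridge University Press, 2004.

\bibitem{LC} L. Le Cam. An approximation theorem for the Poisson binomial distribution. \emph{Pacific J. Math.} 10, 1181--1197, 1960.

\bibitem{L} J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15, 211--225, 1922.

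\bibitem{S} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{T} H. F. Trotter. An elementary proof of the central limit theorem. \emph{Arch. Math.} 10, 226--234, 1959.

\bibitem{UB} N. S. Upadhye and K. Barman. A unified approach to Stein's method for stable distributions. arXiv:2004.07593.

\bibitem{X} L. Xu. Approximation of stable law in Wasserstein-1 distance by Stein's method. arXiv:1709.00805.
\end{thebibliography}

\end{document}
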